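# A short proof of the sharp variance bound in Linnik's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shubin proved under GRH that the number of lattice points of a large sphere lying in a small random cap has variance at most a constant times its mean. We give a short proof, under the same hypothesis, which applies to every small measurable set. We majorize the relevant central $L$-values by an explicit sum of squares of short polynomials in the Hecke eigenvalues. One application of Petersson's formula replaces the eigenvalues by independent random variables, and Hoeffding's inequality finishes the proof.

## 1. Introduction

Throughout, $n\not\equiv 7 \pmod 8$ is a positive squarefree integer and $\chi$ is the quadratic character of $\mathbb Q(\sqrt{-n})$. Put
$$\mathcal E_n=\{v/\sqrt n:\ v\in\mathbb Z^3,\ |v|^2=n\},\qquad N_n=\#\mathcal E_n .$$
Let $\sigma$ and $dg$ be the invariant probability measures on $S^2$ and $SO(3)$. For measurable $\Omega\subset S^2$, the number variance is
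$$V(n,\Omega)=\int_{SO(3)}\big(\#(\mathcal E_n\cap g\Omega)-N_n\sigma(\Omega)\big)^2\,dg .$$

### Known results

Bourgain, Rudnick and Sarnak [BRS] conjectured that $V(n,\Omega)\sim N_n\sigma(\Omega)$ for caps and annuli with $N_n^{-1+\delta}\ll\sigma(\Omega)\ll N_n^{-\delta}$. Under the Lindelöf hypothesis they proved $V\ll_\varepsilon n^\varepsilon N_n\sigma(\Omega)$. Unconditionally, Humphries and Radziwiłł [HR] proved the conjecture for certain thin annuli, and Lutsko [L] obtained an upper bound of the conjectured order on average over $n$.

For caps and individual $n$, the best result is due to Shubin [Sh, Theorem 1]. Under GRH for $GL(2)/\mathbb Q$ and Dirichlet $L$-functions, he showed that $V\le c\,N_n\sigma(\Omega)$ for caps of area $N_n^{-\delta}$, where $\delta\in(0,1)$ is fixed. His proof, the only one I know of, adapts the moment method of Soundararajan [So] and Harper [H].

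### Results

Let $H_k$ be the set of normalized holomorphic newforms of weight $k$ for $\Gamma_0(2)$. Their Hecke eigenvalues $\lambda_f(a)$ are scaled so that $|\lambda_f(p)|\le2$. Put
$$\mathcal L_f=L(\tfrac12,f)\,L(\tfrac12,f\otimes\chi),\qquad \omega_f=\frac1{k\,L(1,\operatorname{Sym}^2f)} .$$
**We assume GRH for $L(s,\chi)$, $L(s,f)$ and $L(s,f\otimes\chi)$**, for all such $f$. It is not needed for symmetric squares. All implied constants are absolute, and $C$ denotes a large absolute constant that may change from line to line.

**Theorem 1.** *For every measurable $\Omega\subset S^2$ and every $0<\varepsilon\le\frac12$,*
$$V(n,\Omega)\le \exp(e^{C/\varepsilon})\,N_n\sigma(\Omega)\,\big(1+n^{\varepsilon}\sigma(\Omega)\big).$$
*In particular, if $0<\delta<1$ and $\sigma(\Omega)\le N_n^{-\delta}$, then*
$$V(n,\Omega)\le c\,N_n\sigma(\Omega),\qquad c=\exp(e^{C/\delta}).$$

Taking $\Omega$ to be a cap gives Shubin's theorem. We deduce Theorem 1 from a moment bound that holds in all weights $k\ge4$.

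**Theorem 2.** *For every even $k\ge4$ and every $0<\varepsilon\le\frac12$,*
$$\sum_{f\in H_k}\omega_f\mathcal L_f\le \exp(e^{C/\varepsilon})\Big(1+\frac{(kn)^\varepsilon}{k^3}\Big)L(1,\chi).$$

The choice $(kn)^\varepsilon=\sqrt k$ gives Shubin's moment bound [Sh, Theorem 2].

**The constant $c$.** In [Sh], $\delta$ is fixed first and $c$ is then called absolute. The constant obtained there is independent of $n$ and of the cap, but it depends on $\delta$. It contains the factor $\exp U(n,M)$ of [Sh, §3], with $M=n^{\delta/4+o(1)}$, and this factor is doubly exponential in $1/\delta$. Our constant has the same form. Neither proof is uniform as $\delta\to0$, and for very large caps the ratio $V/(N_n\sigma(\Omega))$ is expected to be unbounded [HR, §1.3].

### What is new

The main contribution is the proof. The extension from caps to arbitrary sets comes at no extra cost.

Several ideas are borrowed. The upper bound for $\log \mathcal L_f$ by a prime sum is due to Soundararajan [So] and Chandee [Ch]; we give a short direct proof of a variant. Stopping at the first scale where the prime sum is large, and inserting a high power of that sum, is Harper's idea [H]. Pointwise formulations of such arguments go back to Radziwiłł and Soundararajan [RS]. Comparison with a random model is used, for example, in [BELP].

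The simplification comes from the elementary inequalities
$$e^u\le 1+u+u^2\quad(u\le1),\qquad\qquad 0<1+u+u^2\le e^{u+u^2}\quad(u\in\mathbb R).\tag{1}$$
The first turns exponentials into squares of polynomials, which can be transferred to the random model. The second turns these polynomials back into exponentials. Thus no polynomial is ever expanded, and the increments between scales need not be independent of one another. The following parts of Shubin's proof disappear:

- the combinatorial evaluation of high moments of Hecke eigenvalues [Sh, Lemmas 3–5], and the Taylor remainders;
- the second family of exceptional sets, for prime squares, and its intersections with the first [Sh, §§6.5–6.6];
- the auxiliary second moment bound for the last exceptional set [Sh, §§6.7–6.8];
- the separate treatment of small weights, the smoothing of the cap, and the asymptotics of Legendre polynomials [Sh, §3].

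### Standard results used

We use the functional equations of $L(s,f)$ and $L(s,f\otimes\chi)$, Deligne's bound, Mertens' estimates, and the following five facts.

**(A) The number of points** [BRS, §2.1]. By Gauss and Dirichlet, $N_n\asymp\sqrt n\,L(1,\chi)$. By Siegel's theorem, $N_n\gg n^{1/3}$.

**(B) Waldspurger's formula** ([BRS, proof of Theorem 1.7]; see also [HR, §2]). Put $W(\phi)=\sum_{v\in\mathcal E_n}\phi(v)$. The spherical harmonics of degree $m\ge1$ have an orthonormal basis $\mathcal B_m$ with the following property. The Jacquet–Langlands correspondence maps those $\phi\in\mathcal B_m$ with $W(\phi)\neq0$ injectively to forms $f\in H_{2m+2}$, and
$$|W(\phi)|^2\ll \frac{\sqrt n\,\mathcal L_f}{L(1,\operatorname{Sym}^2f)} .$$

**(C) Petersson's formula** [IK, Proposition 14.5]. Let $k\ge4$ be even, and let $f(z)=\sum_a\lambda_f(a)a^{(k-1)/2}e^{2\pi iaz}$ run over an orthogonal basis of $S_k(\Gamma_0(2))$. Then
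$$\sum_f\frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|^2}\lambda_f(a)\overline{\lambda_f(b)}=\mathbf 1_{a=b}+2\pi i^{-k}\sum_{c>0,\ 2\mid c}\frac{\mathrm{Kl}(a,b;c)}{c}J_{k-1}\Big(\frac{4\pi\sqrt{ab}}c\Big),$$
where the Kloosterman sum satisfies $|\mathrm{Kl}(a,b;c)|\le c$. For $f\in H_k$ the weight on the left is $\asymp\omega_f$ [ILS, Lemma 2.5].

**(D) Primes under GRH** [IK, Theorem 5.15]. For $x\ge2$ we have $\sum_{p\le x}\chi(p)\log p\ll\sqrt x\log^2(nx)$. By partial summation,
$$\log L(1,\chi)=\sum_{p\le x}\frac{\chi(p)}p+O(1)\qquad(x\ge n).$$

**(E) Hoeffding's inequality** [Ho, Theorem 2]. Let $D$ be a finite sum of independent real random variables $d_p$ with $\sum_p\|d_p\|_\infty^2\le K$. Then $\mathbb P(|D-\mathbb ED|\ge t)\le2e^{-t^2/(2K)}$ for $t>0$.

## 2. Three lemmas

Fix an even $k\ge4$. We work with real polynomials in variables $X_p$ indexed by the odd primes. The *length* of a monomial $\prod X_p^{r_p}$ is $\prod p^{r_p}$, and the length of a polynomial is the largest length of its monomials. The length of a product is at most the product of the lengths.

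We write $P(f)$ for the value of $P$ at $X_p=\lambda_f(p)$. We write $\mathbb E$ for expectation when the $X_p$ are independent with the Sato–Tate law $\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. Thus $\mathbb EX_p=0$ and $\mathbb EX_p^2=1$.

**Lemma 1.** *If $P$ has length at most $y$, then*
$$\sum_{f\in H_k}\omega_fP(f)^2\ll(1+y^4k^{-3})\,\mathbb EP^2 .$$

*Proof.* For odd $a=\prod p^{r_p}$ put $X(a)=\prod U_{r_p}(X_p/2)$, where $U_r$ is the Chebyshev polynomial of the second kind. The $X(a)$ are orthonormal for $\mathbb E$, and the Hecke relations say that $X(a)$ takes the value $\lambda_f(a)$ at $f$. Since $U_r$ has degree $r$, we can write $P=\sum_{a\le y}u_aX(a)$. Then
$$P(f)=\sum_{a\le y} u_a\lambda_f(a),\qquad \mathbb EP^2=\sum_{a\le y} u_a^2 .$$

For $\nu=k-1\ge3$ and $t>0$ we have
$$|J_\nu(t)|\le\min\Big(1,\frac{(t/2)^\nu}{\nu!}\Big)\le\min\Big(1,\Big(\frac{et}{2\nu}\Big)^\nu\Big)\le\Big(\frac{et}{2\nu}\Big)^3 .$$
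So the right side of (C) is $\mathbf 1_{a=b}+O(y^3k^{-3})$ for $a,b\le y$. Extend $H_k$ to an orthogonal basis, multiply (C) by $u_au_b$, and sum over $a,b$. The added basis elements contribute nonnegatively, and $(\sum|u_a|)^2\le y\sum u_a^2$. ∎

For $T>0$ put $w_T(a)=\max(0,1-\frac{\log a}T)^2$, and define
$$S(T)=\sum_{p>2}s_p(T),\qquad s_p(T)=\frac{(1+\chi(p))X_p}{\sqrt p}\,w_T(p)+\frac{(1+\chi(p)^2)(X_p^2-2)}{2p}\,w_T(p^2).$$
This polynomial has length at most $e^T$, and it vanishes when $T\le1$. We denote its value at $f$ by $S(T;f)$.

**Lemma 2.** *For $f\in H_k$ and $0<T\le\log (kn)$,*
$$0\le\mathcal L_f\le\exp\Big(S(T;f)+\frac{C\log (kn)}T\Big).$$

*Proof.* We may assume $\mathcal L_f\ne0$. We may also assume $T\ge1$, since the case $T<1$ follows from the case $T=1$. Put
$$G(z)=L(\tfrac12+z,f)L(\tfrac12+z,f\otimes\chi),\qquad\gamma(z)=\Big(\frac{\sqrt q}{4\pi^2}\Big)^{z}\,\frac{\Gamma(z+k/2)^2}{\Gamma(k/2)^2},$$
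where $q\ll n^2$ is the product of the two conductors. The function $\gamma G$ is entire of order one. It is even, by the functional equation and because $G(0)\neq0$. By GRH its zeros are $\pm it_\ell$ with $t_\ell>0$. Hadamard's theorem gives
$$\gamma(z)G(z)=\mathcal L_f\prod_\ell(1+z^2/t_\ell^2).$$
Taking $z=1$ shows that $\mathcal L_f>0$. For $\operatorname{Re}z>0$, take the logarithms that are real on the positive axis. Then
$$\log\mathcal L_f=\log G(z)+\log\gamma(z)-\sum_\ell\int_{t_\ell}^\infty\frac{2z^2}{z^2+t^2}\,\frac{dt}t.\tag{2}$$

We apply to (2) the linear functional
$$I[h]=\frac2{T^2}\cdot\frac1{2\pi i}\int_{\operatorname{Re}z=1}h(z)\,e^{Tz}\,\frac{dz}{z^3}.$$
By residues,
$$I[1]=1,\qquad I[a^{-z}]=w_T(a),\qquad I\Big[\frac{z^2}{z^2+t^2}\Big]=\frac{2(1-\cos tT)}{t^2T^2}\ge0 .$$
We may apply $I$ under the sum and integral in (2), because $\int_{\operatorname{Re}z=1}|z(z^2+t^2)|^{-1}|dz|\ll t^{-3/2}$ and $\sum t_\ell^{-3/2}<\infty$. Hence
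$$\log\mathcal L_f\le I[\log G]+I[\log\gamma].$$

On $\operatorname{Re}z=1$ the Euler product gives $\log G(z)=\sum_{p}\sum_{r\ge1}b(p^r)\,r^{-1}p^{-r/2-rz}$ with $|b(p^r)|\le4$. For odd $p$,
$$b(p)=(1+\chi(p))\lambda_f(p),\qquad b(p^2)=(1+\chi(p)^2)(\lambda_f(p)^2-2).$$
The terms with $p=2$ or $r\ge3$ contribute $O(1)$ to $I[\log G]$. So $I[\log G]=S(T;f)+O(1)$.

Finally, $\Gamma'/\Gamma(s)\ll\log|s|$ for $\operatorname{Re}s\ge2$, so $\log\gamma(z)\ll|z|\log(kn+|z|)$ for $\operatorname{Re}z\ge0$. Moving the contour to $z=(1+iu)/T$ gives
$$I[\log\gamma]\ll\frac1T\int_{\mathbb R}\frac{\log(kn+1+|u|)}{1+u^2}\,du\ll\frac{\log (kn)}T.\qquad∎$$

**Lemma 3.** (a) *For $0<T\le\log (kn)$,*
$$\mathbb E\,e^{S(T)}\ll \frac{\log (kn)}T\,L(1,\chi).$$
(b) *There is an absolute integer $B\ge1$ such that, for all $T,T'>0$, the difference $D=S(3T')-S(T')$ satisfies*
$$\mathbb E\,e^{S(T)+2D^2/B}\ll\mathbb E\,e^{S(T)}.$$

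*Proof.* We use the following estimates, valid for all $T>0$:
$$s_p(T)\ll p^{-1/2},\qquad w_T(a)=1+O\Big(\frac{\log a}T\Big),\qquad\sum_{p\le e^T}\frac{\log p}p\ll T .$$

(a) For odd $p\le e^T$,
$$\begin{aligned}\mathbb E\,e^{s_p(T)}&=1+\frac{(1+\chi(p))^2w_T(p)^2-(1+\chi(p)^2)w_T(p^2)}{2p}+O(p^{-3/2})\\&=1+\frac{\chi(p)}p+O\Big(\frac{\log p}{pT}+p^{-3/2}\Big).\end{aligned}$$
By independence, $\mathbb Ee^{S(T)}\ll\exp\big(\sum_{p\le e^T}\chi(p)/p\big)$. Now use (D) with $x=kn$, together with
$$\sum_{e^T<p\le kn}\frac1p\le\log\frac{\log (kn)}T+O(1).$$

(b) Let $\mathbb P^*$ be the probability measure with density $e^{S(T)}/\mathbb Ee^{S(T)}$, and let $\mathbb E^*$ be its expectation. This density is the product of the factors $e^{s_p(T)}/\mathbb Ee^{s_p(T)}=1+O(p^{-1/2})$, each of which depends on one variable. So the $X_p$ remain independent under $\mathbb P^*$, and $\mathbb E^*X_p\ll p^{-1/2}$.

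The difference $D$ is the sum, over odd $p\le e^{3T'}$, of the terms
$$d_p=\alpha_pX_p+\beta_p(X_p^2-2),\qquad\text{where}\quad\alpha_p\ll\frac{\log p}{T'\sqrt p},\quad\beta_p\ll\frac{\log p}{T'p}.$$
Therefore
$$\mathbb E^*D\ll\sum_{p\le e^{3T'}}\frac{\log p}{T'p}\ll1,\qquad\sum_p\|d_p\|_\infty^2\ll\sum_{p\le e^{3T'}}\frac{\log^2p}{T'^2p}\ll1 .$$
By (E), $\mathbb P^*(|D|\ge t)\ll e^{-t^2/C}$. Hence $\mathbb E^*e^{2D^2/B}\ll1$ for a large absolute integer $B$, which is the claim. ∎

## 3. Proof of Theorem 2

Put $y=(kn)^{\varepsilon/4}$. For $j\ge0$ let
$$T_j=\frac{\log y}{9B\cdot3^j},\qquad S_j=S(T_j).$$
Then $T_j\le\log (kn)$ and $\log (kn)/T_j\ll3^j/\varepsilon$. For $i\ge1$ let
$$D_i=S_{i-1}-S_i,\qquad Y_i=\frac{D_i}{2^iB}.$$
These polynomials vanish for large $i$, and $S_j=\sum_{i>j}2^iB\,Y_i$. Set $Y_0=1$, and for $j\ge0$ define
$$P_j=Y_j^{\,3^j}\prod_{i>j}\big(1+Y_i+Y_i^2\big)^{2^{i-1}B}.$$

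**Step 1: $P_j$ has length at most $y$.** Each $Y_i$ has length at most $e^{3T_i}$. So the logarithm of the length of $P_j$ is at most
$$3^j\cdot3T_j+\sum_{i\ge1}2^iB\cdot3T_i=(3+6B)T_0\le\log y .$$

**Step 2: the squares $P_j^2$ majorize $\mathcal L_f$.** Given $f\in H_k$, let $j\ge0$ be the largest index with $Y_j(f)\ge1$. It exists because $Y_0=1$ and $Y_i=0$ for large $i$. Since $Y_i(f)<1$ for $i>j$, the first inequality in (1) gives
$$e^{S_j(f)}=\prod_{i>j}\big(e^{Y_i(f)}\big)^{2^iB}\le P_j(f)^2 .$$
Apply Lemma 2 with $T=T_j$, and then add the nonnegative terms for all other indices. For every $f\in H_k$ we obtain
$$\mathcal L_f\le\sum_{j\ge0}e^{C3^j/\varepsilon}\,P_j(f)^2.\tag{3}$$

**Step 3: $\mathbb EP_j^2$ is small.** For $j\ge1$, use the inequality $t^r\le r^re^t$ with $t=D_j^2/B$ and $r=3^j$. It gives
$$Y_j^{2\cdot3^j}=\Big(\frac{t}{4^jB}\Big)^{r}\le(3/4)^{j3^j}e^{D_j^2/B}.$$
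The resulting bound also holds for $j=0$ if we put $D_0=0$. The second inequality in (1) gives
$$\prod_{i>j}(1+Y_i+Y_i^2)^{2^iB}\le\exp\Big(S_j+\sum_{i>j}\frac{D_i^2}{2^iB}\Big).$$
The weights $\theta_i=2^{j-i-1}$, for $i\ge j$, sum to $1$. They satisfy $2\theta_j=1$ and $2\theta_i\ge2^{-i}$. Multiplying the last two displays and using convexity, we get
$$P_j^2\le(3/4)^{j3^j}\exp\Big(S_j+\sum_{i\ge j}\theta_i\frac{2D_i^2}B\Big)\le(3/4)^{j3^j}\sum_{i\ge j}\theta_i\,e^{S_j+2D_i^2/B}.$$
Since $D_i=S(3T_i)-S(T_i)$ for $i\ge1$, Lemma 3 yields
$$\mathbb EP_j^2\ll(3/4)^{j3^j}\,\mathbb Ee^{S_j}\ll(3/4)^{j3^j}\,\frac{3^j}\varepsilon\,L(1,\chi).\tag{4}$$

**Conclusion.** Multiply (3) by $\omega_f$ and sum over $f$. By Step 1, Lemma 1 applies to every $P_j$. With (4) this gives
$$\sum_{f\in H_k}\omega_f\mathcal L_f\ll\Big(1+\frac{(kn)^\varepsilon}{k^3}\Big)L(1,\chi)\sum_{j\ge0}\exp\Big(3^j\Big(\frac C\varepsilon-j\log\frac43\Big)\Big).$$
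Let $J=\lceil8C/\varepsilon\rceil$. Since $\log\frac43>\frac14$, each term with $j\ge J$ is at most $e^{-3^j}$. The other terms total at most $J\exp(3^JC/\varepsilon)$. After enlarging $C$, the series is therefore at most $\exp(e^{C/\varepsilon})$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Expand $\mathbf 1_\Omega=\sum_{m\ge0}F_m$ in $L^2(S^2)$, where $F_m$ is a spherical harmonic of degree $m$. Then $F_0=\sigma(\Omega)$. Parseval's identity, the Cauchy–Schwarz inequality and the addition formula $\sum_{\phi\in\mathcal B_m}|\phi|^2=2m+1$ give
$$\sum_{m\ge0}\|F_m\|_2^2=\sigma(\Omega),\qquad\|F_m\|_2^2=\sum_{\phi\in\mathcal B_m}\Big|\int_\Omega\phi\,d\sigma\Big|^2\le(2m+1)\sigma(\Omega)^2.\tag{5}$$

Consider the linear map sending $F$ to the function $g\mapsto\sum_{v\in\mathcal E_n}F(g^{-1}v)$. It is bounded from $L^2(S^2)$ to $L^2(SO(3))$, so it may be applied to this expansion term by term. It sends $\mathbf 1_\Omega$ to $\#(\mathcal E_n\cap g\Omega)$, and it sends $F_0$ to $N_n\sigma(\Omega)$. It sends $F_m$ to $W(g\cdot F_m)$, which is a matrix coefficient of the irreducible representation of dimension $2m+1$. Schur orthogonality therefore gives
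$$V(n,\Omega)=\sum_{m\ge1}\frac{\|F_m\|_2^2}{2m+1}\sum_{\phi\in\mathcal B_m}|W(\phi)|^2 .$$

By (B), the nonnegativity of $\mathcal L_f$, Theorem 2 and (A),
$$\frac1{2m+1}\sum_{\phi\in\mathcal B_m}|W(\phi)|^2\ll\sqrt n\sum_{f\in H_{2m+2}}\omega_f\mathcal L_f\ll\exp(e^{C/\varepsilon})\,N_n\big(1+n^\varepsilon m^{-5/2}\big).$$
Using the two parts of (5) for the two terms, we obtain
$$V(n,\Omega)\ll\exp(e^{C/\varepsilon})\,N_n\Big(\sigma(\Omega)+n^\varepsilon\sigma(\Omega)^2\sum_{m\ge1}m^{-3/2}\Big).$$
This is the first assertion.

If $\sigma(\Omega)\le N_n^{-\delta}$, take $\varepsilon=\delta/3$. By (A), $n^\varepsilon\sigma(\Omega)\le(n^{1/3}/N_n)^\delta\ll1$, and the second assertion follows. ∎
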